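# A short proof of the classification of constant curvature hypersurfaces of $\mathbb H^2\times\mathbb H^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Vrancken, Wang and Yao classified the hypersurfaces of $\mathbb H^2\times\mathbb H^2$ with constant sectional curvature. We give a short proof using only moving frames, the Gauss equation and the Frobenius theorem. One linear change of 1-forms replaces their six cases by a single normal form, governed by the equation $h_{uv}=2(V(v)e^h-U(u)e^{-h})$. This normal form holds at every point. It yields their list, and it also covers the points where a hypersurface passes from one listed family to another.

## 1. Introduction

Let $\mathbb H^2=\{x\in\mathbb R^3:\ -x_0^2+x_1^2+x_2^2=-1,\ x_0>0\}$. A *hypersurface* is a smooth immersion $f=(p,q):M\to\mathbb H^2\times\mathbb H^2$ of a connected 3-manifold. It has induced metric $g$, local unit normal $N$ and shape operator $A$. Let $P(X_1,X_2)=(X_1,-X_2)$. For $Y$ tangent to $M$, write $PY=TY+\mu(Y)N$ with $TY$ tangent, and put
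$$C=\langle PN,N\rangle,\qquad g_T=g(T\cdot,\cdot),\qquad \mathrm{II}=g(A\cdot,\cdot).$$
We call $(\mu,g,g_T,\mathrm{II})$ the *data* of $f$. Products of 1-forms written without a wedge are symmetric products.

Given smooth functions $U(u)$, $V(v)$ and a solution $h(u,v)$ of
$$h_{uv}=2\,(Ve^{h}-Ue^{-h}),\tag{1}$$
consider the following tensors on the region $e^{2r}\neq UV$ of $(u,v,r)$-space:
$$\begin{aligned}
\mu&=\tfrac1{\sqrt2}(dr-h_u\,du+h_v\,dv),\\
g&=\mu^2+2(e^{r+h}+U^2e^{-r-h})\,du^2+4(Ve^h+Ue^{-h})\,du\,dv+2(e^{r-h}+V^2e^{h-r})\,dv^2,\\
g_T&=4\big(U\,du^2+(e^r+UVe^{-r})\,du\,dv+V\,dv^2\big),\\
\mathrm{II}&=-2\sqrt2\,(e^r-UVe^{-r})\,du\,dv .
\end{aligned}\tag{2}$$

### Known results

After treating $\mathbb S^2\times\mathbb S^2$ in [2], Li, Vrancken, Wang and Yao [1, Theorem 1.1] showed that a hypersurface of $\mathbb H^2\times\mathbb H^2$ with constant sectional curvature $\kappa$ has $\kappa=-\frac12$. They classified such hypersurfaces, up to congruence, as open parts of the following.

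**(i)** The hypersurface $\Sigma=\{(p,q):p_2=q_0\}$ [1, Example 3.5 and Remark 3.2].

**(ii)** The hypersurfaces $M_k$, $0<k\le1$ [1, Example 3.6]. These are the regular parts of
$$(\ell_1,\ell_2,\rho)\mapsto\big(\cosh\rho\,\gamma_i(\ell_i)-\sinh\rho\,\nu_i(\ell_i)\big)_{i=1,2}.$$
Here $\gamma_i$ is a unit speed curve in $\mathbb H^2$ with unit normal $\nu_i$ and $\nu_i'=-k_i\gamma_i'$, where $k_1=k$ and $k_2=1/k$.

**(iii)** The hypersurfaces with $C\equiv0$ and one of the following sets of data [1, Theorems 5.8–5.11].

- $(\mathrm G_\varepsilon)$, $\varepsilon=\pm1$: the data (2) with $U=\varepsilon$ and $V=1$. Equation (1) is then the cosh-Gordon equation ($\varepsilon=-1$) or the sinh-Gordon equation ($\varepsilon=1$, with $h\not\equiv0$).
- $(\mathrm L)$: for a smooth function $B(v)\not\equiv0$, and with $\sigma=du-\sqrt2B\,(u^2-e^{-r})\,dv$,
$$\begin{aligned}\mu&=\tfrac1{\sqrt2}dr+4Bu\,dv,& g&=\mu^2+2e^r(\sigma^2+dv^2),\\ g_T&=4e^r\sigma\,dv,& \mathrm{II}&=-2\sqrt2\,e^r\sigma\,dv+4B\,dv^2.\end{aligned}$$

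The appendix translates these formulas into the notation of [1].

The proof in [1] combines the differentiated Codazzi equation with the Ricci identity (the "Tsinghua principle"). For $C\ne0$ it integrates a second order system for $f$. For $C\equiv0$ it splits into six cases. Two of these rely on a classification theorem of Gao, Ma and Yao [4], and the others on special coordinate constructions. Existence comes from a Bonnet-type theorem for products of space forms.

I know of no other proof of the full classification. Kim, Nikolayevsky and Tojeiro [3] treat all products of two space forms and recognise $\Sigma$ as a section by a degenerate hyperplane, but they refer to [1] for the remaining hypersurfaces of $\mathbb H^2\times\mathbb H^2$.

### Results

**Theorem 1.** *Let $f$ have constant sectional curvature $\kappa$. Then $\kappa=-\frac12$, and one of the following holds.*

*(a) $C$ vanishes nowhere, and $f(M)$ is congruent to an open part of $\Sigma$.*

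*(b) $C\equiv0$, and around every point there are a choice of $N$ and coordinates $(u,v,r)$ in which the data of $f$ are (2), for some $U,V,h$ satisfying (1).*

*Conversely, $\Sigma$ has constant curvature $-\frac12$. On a simply connected domain, any tensors (2) subject to (1) are the data of a hypersurface with $C\equiv0$ and $\kappa=-\frac12$, unique up to congruence.*

The list (i)–(iii) must be read locally and on a dense open set, because a hypersurface can change family. The next theorem is [1, Theorem 1.1] together with its exact range of validity. Put $\Delta=(\operatorname{tr}AT)^2-2$. This function is unchanged by congruences and by reversing $N$.

**Theorem 2.** *In case (b), a point has a neighbourhood congruent to an open part of a hypersurface in (ii) or (iii) if and only if $\operatorname{sgn}\Delta\in\{-1,0,1\}$ is constant near that point. Such points form a dense open set. This set need not be all of $M$, even when $f$ is real analytic.*

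What is new is the proof, the uniform normal form (b), and the treatment of the transition points. Two observations shorten the argument. First, the Gauss equation prescribes the adjugate of $A$, so linear algebra replaces the Tsinghua principle. Second, for $C\equiv0$ the substitution (9) below makes the structure equations solvable without cases.

The frame of Section 2 is the standard one in this subject; see [1, 4, 5]. Section 4 uses the linear algebra of the Beez–Killing rigidity theorem, and it reaches the description of $\Sigma$ given in [3]. The way one equation splits into Liouville, sinh-Gordon and cosh-Gordon cases is familiar from the Pohlmeyer reduction of strings [6]. No theorem from these papers is used.

We use the Frobenius theorem and two of its standard consequences.

- **(F1)** A nowhere zero 1-form $\phi$ with $d\phi=\omega\wedge\phi$ is locally of the form $e^\lambda du$.
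- **(F2)** On a simply connected manifold, a 1-form with values in the Lie algebra of a matrix group $G$ that satisfies the Maurer–Cartan equation equals $F^{-1}dF$ for a map $F$ into $G$. This map is unique up to a constant left factor.

## 2. The frame

At any point write $N=(ca,-sb)$. Here $a\in T_p\mathbb H^2$ and $b\in T_q\mathbb H^2$ are unit vectors, $c=\cos\theta$, $s=\sin\theta$, and $0\le\theta\le\pi/2$. Complete $a$ and $b$ to orthonormal bases $(a,n)$ and $(b,m)$. Then
$$E_1=(n,0),\qquad E_2=(0,m),\qquad E_3=(sa,cb)$$
is an orthonormal basis of the tangent space of $M$. Let $\xi,\eta,\tau$ be the dual basis. We have
$$C=c^2-s^2,\qquad T=\operatorname{diag}(1,-1,-C),\qquad \mu=2sc\,\tau .$$

Let $\zeta=\sum\zeta_iE_i$ be a unit vector. The area forms of the two factors pull back to $\pm s\,\tau\wedge\xi$ and $\pm c\,\tau\wedge\eta$. Hence the plane $\zeta^\perp\subset TM$ has ambient curvature $-s^2\zeta_2^2-c^2\zeta_1^2$. The determinant of $\mathrm{II}$ on this plane is $\langle(\operatorname{adj}A)\zeta,\zeta\rangle$, where $\operatorname{adj}$ denotes the adjugate matrix. By the Gauss equation, $M$ has constant curvature $\kappa$ if and only if
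$$\operatorname{adj}A=\operatorname{diag}(\kappa+c^2,\ \kappa+s^2,\ \kappa).\tag{3}$$

Where $sc\ne0$, the frames can locally be chosen smoothly. With $\alpha=\langle da,n\rangle$ and $\beta=\langle db,m\rangle$, they satisfy
$$\begin{aligned}
dp&=s\tau\,a+\xi\,n,& da&=s\tau\,p+\alpha\,n,& dn&=\xi\,p-\alpha\,a,\\
dq&=c\tau\,b+\eta\,m,& db&=c\tau\,q+\beta\,m,& dm&=\eta\,q-\beta\,b.
\end{aligned}\tag{4}$$
The Maurer–Cartan equations of these two Lorentz frames, obtained from $d^2=0$, are
$$\begin{aligned}
d\xi&=s\tau\wedge\alpha,& d\alpha&=s\tau\wedge\xi,& d(s\tau)&=\alpha\wedge\xi,\\
d\eta&=c\tau\wedge\beta,& d\beta&=c\tau\wedge\eta,& d(c\tau)&=\beta\wedge\eta.
\end{aligned}\tag{5}$$
Differentiating $N=(ca,-sb)$ gives
$$A=-c\,\alpha\otimes E_1+s\,\beta\otimes E_2+d\theta\otimes E_3.\tag{6}$$

## 3. The curvature is $-\frac12$

If $s\equiv0$, then $N=(a,0)$, so the image of $A$ lies in $\mathbb RE_1$. Thus $\operatorname{adj}A=0$, contradicting (3). The case $c\equiv0$ is symmetric. We may therefore work on a nonempty open set where $sc\ne0$.

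Suppose $\kappa\ne-\frac12$. Then at each point at most one diagonal entry in (3) vanishes. The adjugate of a singular matrix has rank at most one. So $A$ is invertible, and $A=(\det A)(\operatorname{adj}A)^{-1}$ is diagonal. By (6), we have $\alpha=x\xi$, $\beta=y\eta$ and $d\theta=z\tau$ for some functions $x,y,z$. Equation (3) reads
$$syz=\kappa+c^2,\qquad -cxz=\kappa+s^2,\qquad -scxy=\kappa.\tag{7}$$

Let a prime denote the derivative along $E_3$. Then $\theta'=z$, and inserting $\alpha=x\xi$ and $\beta=y\eta$ in (5) gives
$$x'=s(1-x^2),\qquad y'=c(1-y^2).$$
Put $F_1=x(\kappa c+c^3)$ and $F_2=y(\kappa s+s^3)$. By (7), $F_1=-\kappa z$ and $F_2=\kappa z$. Differentiating the definitions of $F_1,F_2$ and using (7) again, we get
$$\begin{aligned}
F_1'&=sc(\kappa+c^2)-sx(F_1+\kappa z)-3sc\cdot cxz=sc\,[(\kappa+c^2)+3(\kappa+s^2)],\\
F_2'&=sc(\kappa+s^2)-cy(F_2-\kappa z)+3sc\cdot syz=sc\,[(\kappa+s^2)+3(\kappa+c^2)].
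\end{aligned}$$
Hence $0=(F_1+F_2)'=4sc\,(2\kappa+1)$, a contradiction. So $\kappa=-\frac12$.

## 4. The case $C\not\equiv0$

Interchanging the factors if necessary, assume $C>0$ somewhere. Let $\mathcal O$ be a component of $\{C>0\}$. Equation (3) now says
$$\operatorname{adj}(\sqrt2A)=\operatorname{diag}(C,-C,-1)=\operatorname{adj}T.$$
Taking determinants gives $\det(\sqrt2A)=\pm\det T=\pm C\neq0$ on $\mathcal O$, and therefore $\sqrt2A=\pm T$. Choose $N$ on $\mathcal O$ so that $\sqrt2A=T$.

Regard $Pf=(p,-q)$ and $N$ as maps into $\mathbb R^6$. Their derivatives are
$$d(Pf)(Y)=TY+\mu(Y)N,\qquad dN(Y)=-AY+\tfrac12\mu(Y)\,Pf .$$
The last term comes from differentiating $\langle N,f\rangle=\langle N,Pf\rangle=0$, using $\langle Pf,Pf\rangle=-2$. So $W=(W_1,W_2)=Pf+\sqrt2N$ satisfies
$$dW=\tfrac1{\sqrt2}\,\mu\,W,\qquad \langle W_1,W_1\rangle=C=-\langle W_2,W_2\rangle .$$
It follows that $dC=\sqrt2\,C\mu$, and that $(\mathbf e,\mathbf o)=-W/\sqrt C$ is constant on $\mathcal O$. Moreover,
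$$\langle\mathbf e,\mathbf e\rangle=1,\qquad\langle\mathbf o,\mathbf o\rangle=-1,\qquad \langle p,\mathbf e\rangle=C^{-1/2}=-\langle q,\mathbf o\rangle .$$
In particular $\mathbf o\in\mathbb H^2$. After an isometry, $\mathbf e=(0,0,1)$ and $\mathbf o=(1,0,0)$, so $p_2=q_0=C^{-1/2}$ on $\mathcal O$. The identity $Cq_0^2=1$ persists on the closure of $\mathcal O$, so $\mathcal O$ is closed. Hence $\mathcal O=M$ and $f(M)\subset\Sigma$.

The set $\Sigma$ is the graph $p_2=q_0=\sqrt{1+q_1^2+q_2^2}$ over the hyperboloid
$$-p_0^2+p_1^2+q_1^2+q_2^2=-2,\qquad p_0>0.$$
The projection onto this hyperboloid is an isometry, because $dp_2^2-dq_0^2=0$ on $\Sigma$. So $\Sigma$ is a hypersurface of constant curvature $-\frac12$, and $f(M)$ is open in it. This proves (a) and its converse.

## 5. The case $C\equiv0$

Now $s=c=1/\sqrt2$. Put $\omega=s\tau=c\tau$. By (6), the image of $A$ is orthogonal to $E_3$. As $A$ is symmetric, $AE_3=0$, so $\alpha(E_3)=\beta(E_3)=0$. Thus (3) with $\kappa=-\frac12$ is equivalent to
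$$\alpha\wedge\beta=\xi\wedge\eta.\tag{8}$$

Define 1-forms $\phi_1,\phi_2,\psi_1,\psi_2$ by
$$\begin{aligned}
\xi+\alpha&=2(\phi_1+\phi_2),&\qquad \xi-\alpha&=2(\psi_2+\psi_1),\\
\eta+\beta&=2(\phi_1-\phi_2),& \eta-\beta&=2(\psi_2-\psi_1).
\end{aligned}\tag{9}$$
Expanding gives
$$\begin{aligned}
\alpha\wedge\xi-\beta\wedge\eta&=4(\phi_1\wedge\psi_1+\phi_2\wedge\psi_2),&
\alpha\wedge\xi+\beta\wedge\eta&=4(\phi_1\wedge\psi_2+\phi_2\wedge\psi_1),\\
\alpha\wedge\beta-\xi\wedge\eta&=4(\phi_1\wedge\psi_1-\phi_2\wedge\psi_2),&
\alpha\wedge\beta+\xi\wedge\eta&=4(\psi_1\wedge\psi_2-\phi_1\wedge\phi_2).
\end{aligned}$$
Hence (5) and (8) together are equivalent to the following system, where $i=1,2$:
$$\boxed{\;d\phi_i=\omega\wedge\phi_i,\quad d\psi_i=-\omega\wedge\psi_i,\quad \phi_i\wedge\psi_i=0,\quad d\omega=2(\phi_1\wedge\psi_2+\phi_2\wedge\psi_1).\;}\tag{10}$$
Given (10), we have $\xi\wedge\eta=2(\psi_1\wedge\psi_2-\phi_1\wedge\phi_2)$. So $\xi,\eta,\tau$ are independent exactly when
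$$(\phi_1\wedge\phi_2-\psi_1\wedge\psi_2)\wedge\omega\ne0.\tag{11}$$
The data are $\mu=\tau$, $g=\tau^2+\xi^2+\eta^2$, $g_T=\xi^2-\eta^2$ and $\mathrm{II}=(\beta\eta-\alpha\xi)/\sqrt2$. In the new forms,
$$\begin{aligned}
\mu&=\sqrt2\,\omega,& g&=\mu^2+2(\phi_1+\psi_2)^2+2(\phi_2+\psi_1)^2,\\
g_T&=4(\phi_1+\psi_2)(\phi_2+\psi_1),& \mathrm{II}&=-2\sqrt2\,(\phi_1\phi_2-\psi_1\psi_2).
\end{aligned}\tag{12}$$

**Solving the system.** Reversing $N$ changes the signs of $a,b$, and hence of $\omega,\alpha,\beta$. It therefore exchanges $\phi_1\leftrightarrow\psi_2$ and $\phi_2\leftrightarrow\psi_1$. By (11), we may assume $\phi_1\wedge\phi_2\wedge\omega\ne0$ near a given point. By (F1), there are functions $u,v,r,h$ near that point with
$$\phi_1=e^{(r+h)/2}du,\qquad \phi_2=e^{(r-h)/2}dv.\tag{13}$$

The equations $d\phi_i=\omega\wedge\phi_i$ say that $2\omega-dr-dh$ is a multiple of $du$, and that $2\omega-dr+dh$ is a multiple of $dv$. Adding these shows that $(u,v,r)$ are local coordinates; we restrict to a coordinate box. Subtracting them shows that $h=h(u,v)$. Comparing coefficients then gives
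$$2\omega=dr-h_u\,du+h_v\,dv.\tag{14}$$
Since $\phi_i\wedge\psi_i=0$, there are functions $U,V$ with
$$\psi_1=Ue^{-(r+h)/2}du,\qquad\psi_2=Ve^{-(r-h)/2}dv.\tag{15}$$
The equations $d\psi_i=-\omega\wedge\psi_i$ become $dU\wedge du=dV\wedge dv=0$, that is, $U=U(u)$ and $V=V(v)$.

Finally, $d\omega=h_{uv}\,du\wedge dv$, so the last equation of (10) is (1). Condition (11) is $e^{2r}\ne UV$, and (12) is (2). This proves (b).

**Existence.** Given $U,V,h$ satisfying (1), the forms (13)–(15) solve (10), and they satisfy (11) where $e^{2r}\neq UV$.

Take any solution of (10) and (11) on a simply connected domain. Define $\xi,\eta,\alpha,\beta$ by (9), and put $\tau=\sqrt2\,\omega$. Then (5) holds with $s=c=1/\sqrt2$. By (F2), there are Lorentz frames $(p,a,n)$ and $(q,b,m)$ satisfying (4), with $p,q\in\mathbb H^2$. By (4) and (11), $f=(p,q)$ is an immersion with orthonormal coframe $\xi,\eta,\tau$ and unit normal $(a,-b)/\sqrt2$. So $C\equiv0$ and the data of $f$ are (12). By (8), its curvature is $-\frac12$.

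**Uniqueness.** The data determine $\tau$, $\xi^2$ and $\eta^2$. Hence they determine $\xi$ and $\eta$, up to signs that can be absorbed in $n$ and $m$. They then determine $\alpha$ and $\beta$ by (6). By (F2), they determine $f$ up to congruence. Theorem 1 is proved. $\qquad\blacksquare$

## 6. Proof of Theorem 2

We use two further symmetries of (9). Replacing $m$ by $-m$ exchanges the indices 1 and 2. Interchanging the factors changes the signs of $\phi_2$ and $\psi_1$, and so changes the signs of both $U$ and $V$.

**The sign of $\Delta$.** Let $\Phi$ and $\Psi$ be the values of $\phi_1\wedge\phi_2$ and $\psi_1\wedge\psi_2$ on $(E_1,E_2)$. Then $2(\Psi-\Phi)=1$. By (6) and (9),
$$\operatorname{tr}AT=-\tfrac1{\sqrt2}(\alpha\wedge\eta+\xi\wedge\beta)(E_1,E_2)=2\sqrt2\,(\Phi+\Psi).$$
Hence $\Delta=32\,\Phi\Psi$. In the normal form, $\Phi\neq0$ and $\Psi=UVe^{-2r}\Phi$, so $\operatorname{sgn}\Delta=\operatorname{sgn}(UV)$. Suppose this sign is constant near a point. There are two possibilities.

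**If $UV\ne0$.** By symmetry assume $V>0$. We have $\phi_1\psi_1=U\,du^2$ and $\phi_2\psi_2=V\,dv^2$. Using $\int\sqrt{|U|}\,du$ and $\int\sqrt V\,dv$ in place of $u$ and $v$ in (13) therefore makes $U=\varepsilon=\pm1$ and $V=1$. These are the data $(\mathrm G_\varepsilon)$, with $h\equiv0$ allowed for now.

**If $UV\equiv0$.** As $U$ and $V$ depend on separate variables, one of them vanishes identically on a small box. By symmetry assume $\psi_1=0$. We choose new coordinates. By (10),
$$d\phi_1=\omega\wedge\phi_1,\qquad d\psi_2=-\omega\wedge\psi_2,\qquad d\omega=2\phi_1\wedge\psi_2.$$
These are the Maurer–Cartan equations of $SL_2(\mathbb R)$. They are also satisfied by the coframe
$$\hat\phi=e^{r/2}(du-u^2dw),\qquad\hat\psi=e^{-r/2}dw,\qquad\hat\omega=\tfrac12dr+2u\,dw$$
on $\mathbb R^3$. Following Cartan's graph technique, apply the Frobenius theorem to the forms $\phi_1-\hat\phi$, $\psi_2-\hat\psi$, $\omega-\hat\omega$ on $M\times\mathbb R^3$. A leaf is locally the graph of a map $(u,w,r):M\to\mathbb R^3$ that pulls $\hat\phi,\hat\psi,\hat\omega$ back to $\phi_1,\psi_2,\omega$.

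Now $d(e^{-r/2}\phi_2)=2u\,\psi_2\wedge\phi_2=0$, so $\phi_2=e^{r/2}dv$ for some function $v$. Since $dw\wedge dv=0$, we can write $dw=\sqrt2B(v)\,dv$. Thus
$$\begin{gathered}\phi_1=e^{r/2}(du-\sqrt2Bu^2dv),\qquad\phi_2=e^{r/2}dv,\\ \psi_1=0,\qquad\psi_2=\sqrt2Be^{-r/2}dv,\qquad\omega=\tfrac12dr+2\sqrt2Bu\,dv.\end{gathered}\tag{16}$$
By (11), the functions $(u,v,r)$ are coordinates, and (12) gives the data $(\mathrm L)$, with $B\equiv0$ allowed for now. Conversely, (16) solves (10) and (11) for every $B$, so all these hypersurfaces exist.

**The members $B\equiv0$ and $h\equiv0$ form family (ii).** On $M_k$ take $a=\partial_\rho p$, $b=\partial_\rho q$, $n=\gamma_1'$ and $m=\gamma_2'$. Then
$$\omega=d\rho,\qquad \xi\pm\alpha=(1\pm k)e^{\pm\rho}d\ell_1,\qquad\eta\pm\beta=(1\pm k^{-1})e^{\pm\rho}d\ell_2 .$$
For $k=1$, put $\ell_1=u+v$, $\ell_2=u-v$ and $r=2\rho$. This gives (16) with $B\equiv0$. For $k<1$, put
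$$2(u+v)=\sqrt{1-k^2}\;\ell_1,\qquad 2(u-v)=k^{-1}\sqrt{1-k^2}\;\ell_2,\qquad e^{r}=\frac{1+k}{1-k}\,e^{2\rho}.$$
This gives (13)–(15) with $U=V=1$ and $h\equiv0$. Since the data determine the hypersurface, the "if" part of Theorem 2 follows.

**Sharpness.** The computations above show that $\operatorname{sgn}\Delta$ is constant on each hypersurface in (ii) and (iii). It equals $0$ on $(\mathrm L)$ and $M_1$, it equals $\varepsilon$ on $(\mathrm G_\varepsilon)$, and it equals $1$ on $M_k$ for $k<1$. This proves the "only if" part.

The sign of $\Delta$ is locally constant exactly off the boundary of $\{\Delta=0\}$. This boundary is closed and nowhere dense.

Finally, take $U=u$ and $V=1$. The Cauchy–Kovalevskaya theorem, with zero Cauchy data on the non-characteristic line $u+v=0$, gives an analytic solution of (1) near the origin. Section 5 then gives an analytic hypersurface near $(u,v,r)=(0,0,0)$ with $C\equiv0$, $\kappa=-\frac12$ and $\operatorname{sgn}\Delta=\operatorname{sgn}u$. No neighbourhood of a point with $u=0$ is congruent to part of a single listed hypersurface. $\qquad\blacksquare$

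## Appendix. The notation of [1]

The paper [1] uses $t=r/\sqrt2$. In place of $\mathrm{II}$, $g_T$ and $\mu$, it lists the operators $A$ and $\tilde P$, where $\tilde PY=TY+\mu(Y)N$ and $\tilde PN=\partial_t$. Both $A$ and $T$ annihilate $\partial_t$ and preserve $\ker\mu$. Raising an index in our data gives the following.

For $(\mathrm L)$, let $Z$ be defined by $\sigma(Z)=\mu(Z)=0$ and $dv(Z)=1$. Then
$$T\partial_u=Z,\qquad TZ=\partial_u,\qquad A\partial_u=-\tfrac1{\sqrt2}Z,\qquad AZ=-\tfrac1{\sqrt2}\partial_u+2Be^{-r}Z.$$
These are the formulas of [1, Theorem 5.8] with $\beta_1=B$, and also those of [1, Theorem 5.9] with $\beta_2=-B$.

For $(\mathrm G_\varepsilon)$, put $D=\frac12(e^r-\varepsilon e^{-r})$ and $H_\pm=\frac12(e^h\pm\varepsilon e^{-h})$. In the basis of $\ker\mu$ dual to $du,dv$,
$$A=\frac1{\sqrt2D}\begin{pmatrix}H_+&-\cosh(r-h)\\-\cosh(r+h)&H_+\end{pmatrix},\qquad
T=\frac1D\begin{pmatrix}-H_-&\sinh(r-h)\\ \sinh(r+h)&H_-\end{pmatrix}.$$
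These are the formulas of [1, Theorem 5.10] for $\varepsilon=-1$ and of [1, Theorem 5.11] for $\varepsilon=1$. The coordinates used there are $2^{-1/4}u$ and $2^{-1/4}v$. In them, (1) reads $h_{uv}=4\sqrt2\cosh h$ and $h_{uv}=4\sqrt2\sinh h$, respectively.
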